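\documentclass[conference,a4paper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\s}{\mathcal{S}}
\newcommand{\tv}[1]{\left\|#1\right\|_{TV}}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Secure Cascade Channel Synthesis with Local Keys}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the generation of correlated random variables along a cascade when the messages must reveal nothing about them. Satpathy and Cuff found the optimal rates for finite alphabets, vanishing error and a single key known to every node. We allow adjacent nodes to hold keys of their own as well. For three nodes, we characterize the tradeoff among the two communication rates, the global key and the key of the first link, both when the second link has no key and when it has a large one. In the latter case, the middle node forwards one layer of a superposition code and synthesizes the rest afresh. The regions hold for arbitrary standard Borel alphabets, are achieved with perfect secrecy, and obey an exponential strong converse. We also close the gap between the known bounds when the first link is not tapped. When the last output is a finite-valued function of the other two variables, we find the region with the second link untapped, including the region without any secrecy.
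\end{abstract}

\section{Introduction}

In channel synthesis, or strong coordination \cite{coord}, separated nodes try to produce sequences that are close in total variation to a prescribed i.i.d.\ process. Nature supplies one sequence, and the others must be generated from messages and shared randomness. For two nodes, the optimal rates were found by Cuff \cite{DCS} and Bennett et al.\ \cite{Bennett}. They range from mutual information to Wyner's common information \cite{Wyner} as the shared randomness is withdrawn.

Satpathy and Cuff \cite[Theorem 1]{SC} solved the cascade version under the requirement that the messages be nearly independent of the sequences. Their theorem assumes finite alphabets, vanishing error, and one key held by all nodes. They point out that keys between neighbors are more realistic. For that setting they treat one case \cite[Theorem 4]{SC}, with unlimited local keys, no global key and no output at the middle node. They also give inner and outer bounds, which differ in general, when only one of the two links is tapped \cite[Theorems 2 and 3]{SC}.

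This work allows global and local keys together. Our main theorem contains Theorems 1 and 4 of \cite{SC}, and determines how much communication each bit of global key saves when local keys are available. It needs no assumption on the alphabets. It also shows that tolerating an error close to one saves no rate, and that perfect secrecy costs none. Section III shows that the inner bound of \cite[Theorem 2]{SC} is tight, and settles the problem of \cite[Theorem 3]{SC} for a class of targets. One range remains unresolved in the main theorem, namely a second-link key that is positive but small. Section II-D explains why.

Without secrecy, the cascade was studied by Bloch and Kliewer \cite{BK} and by Vellambi, Kliewer and Bloch \cite{VKB}. The latter prove optimality with sufficient common randomness, with intermediate messages restricted to be deterministic, and with no common randomness when the target is a Markov chain along the line. Our Theorem~\ref{th:link2} covers all rates of common randomness, with unrestricted encoders, for a different class of targets. Yu and Tan \cite{YT} proved an exponential strong converse for Wyner's two-terminal problem on finite alphabets; see \cite{YTbook} for a survey of that problem and its extensions.

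Our codes build on the superposition scheme of \cite{SC} and the use of one-time pads in \cite{DCS}. The converse combines the change of measure of Tyagi and Watanabe \cite{TW} with the sum identity of Csisz\'ar and K\"orner \cite{CK}. Its auxiliary variables contain the past of the input and the future of the output. Yu \cite{Yu} recently used such opposite orderings for exact synthesis between two terminals.

\section{Main Result}

\subsection{Notation}

All alphabets are standard Borel spaces, and logarithms are to base two. Mutual information is defined through relative entropy and takes values in $[0,\infty]$. We write $Q^n$ for the $n$-fold product of $Q$ and $Q^n_{B|A}$ for a memoryless channel. Also, $X^t=(X_1,\dots,X_t)$ and $X_{t+1}^n=(X_{t+1},\dots,X_n)$. A Markov chain is written $A-B-C$. Total variation is normalized to lie in $[0,1]$. The target is a triple $S=(X,Y,Z)$ with distribution $Q$.

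\subsection{Problem-Specific Definitions}

Node 1 observes $X^n\sim Q_X^n$. There are three uniform keys, independent of each other and of $X^n$. The global key $K$ is known to all nodes, $K_a$ to nodes 1 and 2, and $K_b$ to nodes 2 and 3.

\begin{definition}
A \emph{code} consists of three stochastic maps, applied with independent private randomness:
\[
(X^n,K,K_a)\mapsto M_1,\qquad (M_1,K,K_a,K_b)\mapsto(M_2,Y^n),\qquad (M_2,K,K_b)\mapsto Z^n .
\]
The \emph{rate} of a key or message is $1/n$ times the logarithm of its alphabet size. The rates of $K,K_a,K_b,M_1,M_2$ are denoted by $R_0,R_a,R_b,R_1,R_2$. We allow $R_b=\infty$, meaning that $K_b$ is uniform on $[0,1]$. All other rates are finite.
\end{definition}

\begin{definition}
Let $M_E$ denote the tapped messages, with $M_E=(M_1,M_2)$ unless stated otherwise. A code that induces the distribution $P$ has \emph{error}
\[
\Delta=\tv{P_{S^nM_E}-P_{M_E}Q^n}.
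\]
It is \emph{perfectly secret} if $M_E$ is independent of $S^n$.
\end{definition}

\begin{definition}
A rate tuple is \emph{$\epsilon$-achievable} if there are codes whose rates have upper limits at most those of the tuple, and for which $\limsup_n\Delta\le\epsilon$. The set of $\epsilon$-achievable $(R_0,R_a,R_1,R_2)$ for a given $R_b$ is denoted by $\C_\epsilon(R_b)$.
\end{definition}

\begin{definition}
A region is \emph{sharp} for a synthesis problem if the following hold.
\begin{enumerate}
\item Each of its points is $0$-achievable by perfectly secret codes.
\item For each point outside it there is $\delta>0$ such that, for every $n$, every code whose rates exceed that point by at most $\delta$ has $\Delta>1-2^{-n\delta}$.
\end{enumerate}
\end{definition}

A sharp region is therefore the set of $\epsilon$-achievable rates for every $\epsilon\in[0,1)$.

\subsection{Main Result}

Let $D_\infty$ be the set of distributions of $(S,U,V)$ for which $S\sim Q$, $V$ is a function of $U$, and $X-U-(Y,Z)$. Let $D_0$ be the subset that also satisfies $(X,Y,U)-V-Z$. Define the following sets of $(R_0,R_a,R_1,R_2)$:
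\begin{equation}
\s_0=\bigcup_{D_0}\left\{\begin{aligned}
R_1&\ge I(X;U)\\ R_2&\ge I(X;V)\\ R_0&\ge I(S;V)\\ R_0+R_a&\ge I(S;U)
\end{aligned}\right\},\qquad
\s_\infty=\bigcup_{D_\infty}\left\{\begin{aligned}
R_1&\ge I(X;U)\\ R_2&\ge I(X;V)+I(U;Z|V)\\ R_0&\ge I(Y,Z;V|X)\\ R_0+R_a&\ge I(S;U)
\end{aligned}\right\}.\label{regions}
\end{equation}

\begin{theorem}\label{th:main}
For every $Q$ and every $\epsilon\in[0,1)$,
\[
\C_\epsilon(0)=\s_0,\qquad \C_\epsilon(\infty)=\s_\infty .
\]
If $Z$ has a finite alphabet, then $\C_\epsilon(R_b)=\s_\infty$ for all $R_b\ge H(Z)$. In each case the region is sharp.
\end{theorem}

Achievability is proved in Section IV and the converse in Section V.

\subsection{Remarks}

Theorem 1 of \cite{SC} is the case of finite alphabets with $R_a=R_b=0$ and $\epsilon=0$.

For finite alphabets, both regions are finite-dimensional optimizations. Let $N$ be the alphabet size of $S$. By Carath\'eodory's theorem, $N+4$ values of $V$ preserve $Q$ and the four rate expressions. For each $v$, a further $N+3$ values of $U$ preserve $P_{S|V=v}$ and the conditional entropies of $X$, $Z$ and $S$ given $U$. The Markov chains survive because they are properties of the individual conditional distributions.

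In $\s_\infty$, the variable $V$ is forwarded through node 2, and $Z$ is then synthesized from $U$ conditionally on $V$. The bound on the second link can be written as
\begin{equation}
R_2\ge I(U;Z)-\bigl[I(Z;V)-I(X;V)\bigr].\label{saving}
\end{equation}
The bracket is the communication saved by spending $I(Y,Z;V|X)$ bits of global key. If $R_0=0$, then $V-X-Z$, so nothing is saved and $V$ may be taken constant. With $Y$ constant and $R_a$ large, this is \cite[Theorem 4]{SC}.

We do not determine the region for $0<R_b<H(Z)$. That range contains the problem of \cite{BK}. Indeed, with no global key and unconstrained communication, the achievable pairs $(R_a,R_b)$ are exactly the communication rates achievable without secrecy and without common randomness. One inclusion follows by encrypting each link with its own key. For the other, condition a secure code on a value of $(M_1,M_2)$ for which the error is at most average. The conditional distribution satisfies $X^n-K_a-(K_b,Y^n)$ and $(X^n,Y^n,K_a)-K_b-Z^n$. Node 1 can therefore draw $K_a$ and send it, and node 2 can draw $K_b$ and send it, with error at most $2\Delta$.

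\subsection{Examples}

\emph{A relay.} Let the alphabets be finite, $Y$ constant, $R_a$ large and $R_b=\infty$. Fix the least possible first rate, $R_1=I(X;Z)$. Let $Z^*=Q_{X|Z}(\cdot|Z)$. Then the least second rate is
\begin{equation}
R_2=\max\{I(X;Z),\,H(Z^*)-R_0\}.\label{relay}
\end{equation}
To see this, note that $X-U-Z$ and $I(X;U)\le I(X;Z)$ force $X-Z-U$. Hence $Z^*=P_{X|U}$ is a function of $U$, and
\[
R_0+R_2\ge I(X,Z;V)+I(U;Z|V)\ge I(U;Z)\ge H(Z^*).
\]
Also $R_2\ge I(X;V)+I(X;Z|V)\ge I(X;Z)$. Equality in \eqref{relay} follows by taking $U=Z^*$ and time sharing between constant $V$ and $V=Z^*$.

Thus both links can run at rate $I(X;Z)$ exactly when $R_0\ge H(Z^*|X)$, the necessary conditional entropy of \cite{coord}, however large the local keys are. If $(X,Z)$ is a uniform pair of distinct elements of a $q$-element set, then $R_2=\max\{\log\frac q{q-1},\log q-R_0\}$. The two ends of this curve appear in \cite{SC}.

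\emph{A Gaussian target.} Let $X,Y,Z$ be real and jointly Gaussian with covariance $\Sigma\succ0$. Then $\s_0$ is the union of the sets
\[
R_1\ge\tfrac12\log\frac{\Sigma_{11}}{a},\quad
R_2\ge\tfrac12\log\frac{\Sigma_{11}}{\Lambda_{11}},\quad
R_0\ge\tfrac12\log\frac{\det\Sigma}{c\det\Lambda},\quad
R_0+R_a\ge\tfrac12\log\frac{\det\Sigma}{abc}
\]
over $a,b,c>0$ and $2\times2$ matrices $\Lambda$ with $\diag(a,b)\preceq\Lambda$ and $\diag(\Lambda,c)\preceq\Sigma$.

Indeed, for a distribution in $D_0$, the expected conditional covariances of $S$ given $U$ and given $V$ have the forms $\diag(a,b,c)$ and $\diag(\Lambda,c)$ and are ordered as stated. The four bounds follow because Gaussians maximize entropy. For equality, write $S=N_0+N_1+N_2$ with independent Gaussian terms of covariances $\diag(a,b,c)$, $\diag(\Lambda-\diag(a,b),0)$ and $\Sigma-\diag(\Lambda,c)$. Take $V=N_2$ and $U=(N_1,N_2)$.

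\subsection{Arbitrarily Long Cascades}

Consider $m$ tapped links and a target $S=(X,Y_1,\dots,Y_m)$. Link $j$ carries $M_j$ at rate $R_j$ from node $j$ to node $j+1$, which outputs $Y_j^n$. A key $K_j$ of rate $\kappa_j$ is known to nodes $1,\dots,j+1$. Write
\[
A_j=(X,Y_1,\dots,Y_{j-1}),\qquad B_j=(Y_j,\dots,Y_m)
\]
for the variables on the two sides of link $j$. Call $V_1,\dots,V_m$ \emph{nested} if each $V_{j+1}$ is a function of $V_j$.

\begin{theorem}\label{th:long}
The following region is sharp: all rates for which there are $S\sim Q$ and nested $V_1,\dots,V_m$ such that, for every $j$,
\[
(A_j,V_1)-V_j-B_j,\qquad R_j\ge I(X;V_j),\qquad \kappa_j+\dots+\kappa_m\ge I(S;V_j).
\]
\end{theorem}

The case $m=2$, with $(K_1,K_2)=(K_a,K)$ and $(V_1,V_2)=(U,V)$, gives $\s_0$. The case $\kappa_1=\dots=\kappa_{m-1}=0$ extends \cite[Section II-F]{SC}.

\section{Variations on the Secrecy Constraint}

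We return to three nodes. The proofs for this section are in the appendix.

\subsection{No Secrecy on Link 1}

\begin{theorem}\label{th:link1}
Let $M_E=M_2$ and $R_b=0$. The union over $D_0$ of the sets
\[
R_1\ge I(X;U),\quad R_2\ge I(X;V),\quad R_0\ge I(S;V),\quad R_0+R_a+R_1\ge I(S;U)+I(X;V)
\]
is sharp.
\end{theorem}

At $R_a=0$ this is the inner bound of \cite[Theorem 2]{SC}. The outer bound given there lacks the term $I(X;V)$ in the last inequality.

\subsection{No Secrecy on Link 2}

\begin{theorem}\label{th:link2}
Suppose that $Z$ has a finite alphabet and is a function of $(X,Y)$ under $Q$. If $M_E=M_1$, the union over $D_\infty$ of the sets of five rates satisfying
\begin{align*}
R_1&\ge I(X;U), & R_2&\ge I(X;V)+I(U;Z|V),\\
R_0&\ge I(Y,Z;V|X), & R_2+R_b&\ge I(X;V)+H(Z|V),\\
R_0+R_a&\ge I(S;U)
\end{align*}
is sharp. If no link is tapped, the same holds with the last inequality replaced by $R_0+R_a+R_1\ge I(S;U)$.
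\end{theorem}

For these targets, setting $R_a=R_b=0$ solves the problem of \cite[Theorem 3]{SC} and the problem of \cite{BK}.

\section{Achievability Proof of Theorems \ref{th:main} and \ref{th:long}}

We use the standard facts that a channel does not increase total variation, and that appending the same conditional distribution to two distributions leaves it unchanged. It suffices to achieve rates within $O(\eta)$ of the claimed ones for each $\eta>0$, since $\eta$ can then be sent slowly to zero.

\subsection{Soft-Covering}

The first lemma is a conditional form of soft covering \cite{Wyner,HV,DCS}. We include its standard proof to cover general alphabets.

\begin{lemma}\label{soft}
Let $(A,B,C)\sim Q$ and $\rho>I(B;C|A)$. Draw $A^n\sim Q_A^n$ and, given $A^n$, draw $N\ge2^{n\rho}$ independent words $B^n(i)$ from $Q^n_{B|A}$. Then
\[
\E\tv{\frac1N\sum_iQ^n_{C|AB}(\cdot|A^n,B^n(i))-Q^n_{C|A}(\cdot|A^n)}\to0 .
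\]
\end{lemma}
\begin{proof}
Let $\ell_i$ be the density of the $i$th term with respect to $Q^n_{C|A}(\cdot|A^n)$. For almost every $(a^n,c^n)$, the $\ell_i$ are i.i.d.\ with mean one. Choose $I(B;C|A)<\rho'<\rho$ and split $\ell_i$ according to whether it exceeds $2^{n\rho'}$. The lower part has variance at most $2^{n\rho'}$, so
\[
\E\Bigl|\frac1N\sum_i\ell_i-1\Bigr|\le 2^{-n(\rho-\rho')/2}+2\,\E\bigl[\ell_1\mathbf 1\{\ell_1>2^{n\rho'}\}\bigr].
\]
Integrate over $(a^n,c^n)\sim Q^n_{AC}$. The last expectation becomes the probability that a sum of $n$ i.i.d.\ information densities of mean $I(B;C|A)$ exceeds $n\rho'$. This tends to zero.
\end{proof}

The second lemma is a conditional version of the two-node scheme of \cite{DCS}.

\begin{lemma}\label{hop}
Let $(U^n,V^n)\sim Q_{UV}^n$, with both known to node 2 and $V^n$ known to node 3. Let $\gamma>I(U;Z|V)$. With a message of rate $\gamma$ and an unlimited key, the two nodes can agree on $Z^n$ so that $\tv{P_{U^nV^nZ^n}-Q^n_{UVZ}}\to0$. If $Z$ has a finite alphabet, a key of rate $\gamma'\ge0$ with $\gamma+\gamma'>H(Z|V)$ suffices.
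\end{lemma}
\begin{proof}
Represent $Q^n_{Z|V}(\cdot|v^n)$ as the distribution of $\phi(v^n,\omega)$ for $\omega$ uniform on $[0,1]$. Take an array $\Omega=(\omega_{c,k})$ of independent uniforms, indexed by messages $c$ and key values $k$. Consider a reference model in which $V^n$ is i.i.d., $(c,k)$ is uniform, $Z^n=\phi(V^n,\omega_{c,k})$, and $U^n$ is drawn from $Q^n_{U|VZ}$.

In the actual system, node 2 draws $c$ from its conditional distribution given $(U^n,V^n,\Omega,k)$ in the model, and sends it. By Lemma~\ref{soft} with $(A,B,C)=(V,Z,U)$, the two distributions of $(U^n,V^n,\Omega,k)$ differ by $o(1)$. Hence so do the two full distributions.

With an unlimited key, let $k$ be trivial and let the key be $\Omega$. Then $(U^n,V^n,Z^n)$ is exactly i.i.d.\ in the model. In the finite case, Lemma~\ref{soft} with $(A,B,C)=(V,Z,Z)$ shows that its distribution given $\Omega$ in the model is within $o(1)$ of i.i.d.\ on average. Fix a good $\Omega$.
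\end{proof}

\subsection{Construction of Idealized Distribution}

Let $V_1,\dots,V_m$ be nested, with $X-V_1-B_1$ and $I(S;V_1)<\infty$. Let $V_{m+1}$ be constant. Choose $\alpha_j,\beta_j\ge0$ with
\begin{equation}
\alpha_j>I(X;V_j|V_{j+1}),\qquad \alpha_j+\beta_j>I(S;V_j|V_{j+1}).\label{layers}
\end{equation}
Layer $j$ has an index $i_j=(a_j,k_j)$, where $a_j$ has $\lceil n\alpha_j\rceil$ bits and $k_j$ has $\lceil n\beta_j\rceil$ bits. For $j=m,\dots,1$, draw the words $v_j^n(i_j,\dots,i_m)$ independently from $Q^n_{V_j|V_{j+1}}$, given $v^n_{j+1}(i_{j+1},\dots,i_m)$.

For a fixed codebook, let $\Upsilon$ be the distribution in which all indices are independent and uniform, and $S^n$ is the output of $Q^n_{S|V_1}$ at the selected word $v_1^n$. Write $\mathbf a=(a_j)$ and $\mathbf k=(k_j)$.

\subsection{Total Variation Analysis}

With expectations over the codebook, we claim that
\begin{equation}
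\E\tv{\Upsilon_{S^n}-Q^n}\to0,\qquad \E\tv{\Upsilon_{X^n\mathbf k}-Q_X^n\Upsilon_{\mathbf k}}\to0.\label{two}
\end{equation}
Let $\Upsilon^{(j)}$ be the average of $Q^n_{S|V_j}(\cdot|v_j^n)$ over $(i_j,\dots,i_m)$. Then $\Upsilon^{(1)}=\Upsilon_{S^n}$ and $\Upsilon^{(m+1)}=Q^n$. Lemma~\ref{soft} with $(A,B,C)=(V_{j+1},V_j,S)$, together with convexity, gives $\E\tv{\Upsilon^{(j)}-\Upsilon^{(j+1)}}\to0$. Summing over $j$ proves the first claim. For the second, fix $\mathbf k$, average only over $\mathbf a$, and repeat the argument with $X$ in place of $S$.

In the actual code, $\mathbf k$ is taken from the keys, and node 1 draws $\mathbf a$ from $\Upsilon_{\mathbf a|X^n\mathbf k}$. Suppose that the other nodes produce $B_1^n$ according to $Q^n_{B_1|V_1}(\cdot|v_1^n)$. Then $P$ and $\Upsilon$ have the same conditional distribution given $(X^n,\mathbf k)$, so \eqref{two} yields
\begin{equation}
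\E\tv{P_{S^n}-Q^n}\to0.\label{synth}
\end{equation}
All tapped data will be encrypted with one-time pads that are used for nothing else. A ciphertext may be forwarded over several links. The code is then perfectly secret, so $\Delta=\tv{P_{S^n}-Q^n}$, and a good codebook exists by \eqref{synth}.

In the rest of this section we use
\begin{equation}
\alpha_j=I(X;V_j|V_{j+1})+\eta,\qquad \beta_j=I(S;V_j|V_{j+1})-I(X;V_j|V_{j+1}).\label{choice}
\end{equation}

\subsection{Achieving the Region of Theorem \ref{th:long}}

The Markov chains give $Q_{B_1|V_1}=\prod_jQ_{Y_j|V_j}$. Node 1 encrypts each $a_j$ with its own pad. Link $j$ carries the ciphertexts of $a_j,\dots,a_m$, at rate $I(X;V_j)+O(\eta)$. Node $j+1$ decrypts them, finds $v_j^n$, and applies $Q^n_{Y_j|V_j}$.

Both $k_j$ and the pad for $a_j$ must come from $K_j,\dots,K_m$. Layers $j,\dots,m$ together need key at rate $I(S;V_j)+O(\eta)$. The key constraints therefore allow the bits to be assigned greedily, starting from layer $m$. This achieves the region of Theorem~\ref{th:long}, and in particular $\s_0$.

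\subsection{Achieving $\s_\infty$}

Take $m=2$ and $(V_1,V_2)=(U,V)$ from $D_\infty$. The index $k_2$ has rate $I(Y,Z;V|X)$ and is taken from $K$. The index $k_1$ and the pads for $a_1,a_2$ are taken from $K_a$ and the rest of $K$. The total drawn from $K$ and $K_a$ is $I(S;U)+O(\eta)$. Link 1 carries both ciphertexts, at rate $I(X;U)+O(\eta)$.

Node 2 sends $a_2$, from which node 3 finds $v_2^n$. The two nodes then run Lemma~\ref{hop} with $\gamma=I(U;Z|V)+\eta$, and node 2 draws $Y^n$ from $Q^n_{Y|UZ}$. Everything on link 2 is encrypted with a fresh pad from $K_b$. Its rate is $I(X;V)+I(U;Z|V)+O(\eta)$.

Averaged over the codebook, the pair of words selected under $\Upsilon$ has distribution $Q^n_{UV}$. By Lemma~\ref{hop}, using this procedure in place of the exact channel $Q^n_{YZ|U}$ changes the expected total variation by $o(1)$. Thus \eqref{synth} still holds.

Finally, let $Z$ have a finite alphabet. We may assume that $I(X;V)+I(U;Z|V)\le I(U;Z)$, because otherwise a constant $V$ gives a larger set of rates. Lemma~\ref{hop} applies with $\gamma'=H(Z|U)$. Including the pad, $K_b$ is used at rate at most $I(U;Z)+H(Z|U)+O(\eta)=H(Z)+O(\eta)$.

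\section{Converse Proof of Theorems \ref{th:main} and \ref{th:long}}

Fix a code with $\Delta\le1-2^{-n\delta}$. Until Section V-E, the rate symbols denote the rates of this code. We show that they satisfy the claimed constraints up to $O(\delta)$, with constants independent of $n$ and of the alphabets.

\subsection{Change of Measure}

The minimum of the measures $P_{S^nM_E}$ and $P_{M_E}Q^n$ has mass $1-\Delta$. Normalize it, and let all remaining variables follow their conditional distribution under $P$ given $(S^n,M_E)$. The resulting distribution $T$ satisfies
\begin{equation}
T\le2^{n\delta}P,\qquad T_{S^nM_E}\le2^{n\delta}P_{M_E}Q^n.\label{dom}
\end{equation}
From now on, information quantities are computed under $T$.

For disjoint groups $A,B$ of components of $S$, and any variable $C$, put
\[
J(B;C|A)=D(T_{B|AC}\,\|\,Q_{B|A}\,|\,T_{AC}).
\]
We omit $A$ when it is empty, and use $Q^n$ for sequences. This quantity equals $I(B;C|A)$ when $S\sim Q$. The chain rule gives
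\[
J(B;C,C'|A)=J(B;C|A)+I(B;C'|A,C),\qquad J(A,B;C)=J(A;C)+J(B;C|A).
\]
By \eqref{dom}, both $D(T\|P)$ and $D(T_{S^nM_E}\|P_{M_E}Q^n)$ are at most $n\delta$. Three facts follow.
\begin{enumerate}
\item[(F1)] If $C_1-C_2-C_3$ under $P$, then $I(C_1;C_3|C_2)\le D(T_{C_3|C_1C_2}\|P_{C_3|C_2}|T_{C_1C_2})\le n\delta$.
\item[(F2)] $J(X^n;\mathbf K)\le n\delta$ for any collection $\mathbf K$ of keys.
\item[(F3)] $J(S^n;M_E)\le n\delta$.
\end{enumerate}

\subsection{Single-Letter Bounds}

\begin{lemma}\label{single}
Split $S=(A,B)$, with $X$ among the components of $A$. If each $W_t$ is a function of $(G,X^{t-1},B_{t+1}^n)$, then
\begin{align}
\sum_tJ(X_t;W_t)&\le J(X^n;G)+I(X^n;B^n|G),\label{L1}\\
\sum_tJ(B_t;W_t|A_t)&\le J(B^n;G|A^n),\label{L2}\\
\sum_tJ(S_t;W_t)&\le J(S^n;G)+I(A^n;B^n|G).\label{L3}
\end{align}
\end{lemma}
\begin{proof}
The left side of \eqref{L1} is at most $\sum_tJ(X_t;G,X^{t-1},B^n)=J(X^n;G,B^n)$, which equals the right side. For \eqref{L2}, enlarge $W_t$ to $(G,A^{t-1},A_{t+1}^n,B_{t+1}^n)$ and apply the chain rule in reverse time. The proof of \eqref{L1} also works with $A$ in place of $X$. Adding that inequality to \eqref{L2} gives \eqref{L3}.
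\end{proof}

Let $\tau$ be an independent uniform time index. Below, $S$ means $S_\tau$, and an auxiliary variable $W$ without a time index means $(\tau,W_\tau)$. Thus $nJ(S;W)=\sum_tJ(S_t;W_t)$, and likewise for the other quantities. By (F3), the chain rule and convexity, $D(T_S\|Q)\le\delta$.

\subsection{Approximate Rate Region for Theorem \ref{th:long}}

This also covers $R_b=0$ in Theorem~\ref{th:main}, since a key $K_b$ of rate at most $\delta$ can be counted as part of $K$. Write $K_{\ge j}=(K_j,\dots,K_m)$, and similarly for messages. Set
\[
G_j=(K_{\ge j},M_{\ge j}),\qquad V_{j,t}=(G_j,X^{t-1},(B_j)_{t+1}^n).
\]
The $V_j$ are nested. Under $P$, the variables generated after link $j$ depend on the earlier ones only through $(K_{\ge j},M_j)$. Hence (F1) gives
\begin{equation}
I(A_j^n,G_1;B_j^n|G_j)\le n\delta,\qquad I(X^n;M_{\ge j+1}|K_{\ge j},M_j)\le n\delta.\label{cuts}
\end{equation}
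Since $(A_{j,t},V_{1,t})$ is a function of $(A_j^n,G_1,(B_j)_{t+1}^n)$,
\[
nI(A_j,V_1;B_j|V_j)\le\sum_tI\bigl(A_j^n,G_1;B_{j,t}\,\big|\,G_j,(B_j)_{t+1}^n\bigr)\le n\delta .
\]
Next, (F2), (F3) and \eqref{cuts} give
\[
J(X^n;G_j)\le n(R_j+2\delta),\qquad J(S^n;G_j)\le n(\kappa_j+\dots+\kappa_m+\delta).
\]
By \eqref{L1} and \eqref{L3},
\[
J(X;V_j)\le R_j+3\delta,\qquad J(S;V_j)\le\kappa_j+\dots+\kappa_m+2\delta .
\]

\subsection{Approximate Rate Region for $\s_\infty$}

This argument does not use the size of $K_b$. Put $B=(Y,Z)$, $G=(K,K_a,M_1)$ and
\begin{equation}
U_t=(G,X^{t-1},Z_{t+1}^n),\qquad V_t=(K,X^{t-1},Z_{t+1}^n).\label{aux}
\end{equation}
Under $P$ we have $X^n-G-B^n$. Therefore
\[
nI(X;B|U)\le\sum_tI(X_t;B^n|G,X^{t-1})=I(X^n;B^n|G)\le n\delta .
\]
By (F2) and (F3),
\[
J(X^n;G)\le n(R_1+\delta),\quad J(S^n;G)\le n(R_0+R_a+\delta),\quad J(B^n;K|X^n)\le J(S^n;K)\le n(R_0+\delta).
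\]
Apply \eqref{L1} and \eqref{L3} to $U_t$, and apply \eqref{L2} to $V_t$ with $K$ in place of $G$. We obtain
\begin{equation}
J(X;U)\le R_1+2\delta,\qquad J(S;U)\le R_0+R_a+2\delta,\qquad J(B;V|X)\le R_0+\delta.\label{three}
\end{equation}

It remains to bound $R_2$. The sum identity \cite{CK} states that
\[
\sum_tI(X_t;Z_{t+1}^n|K,X^{t-1})=\sum_tI(X^{t-1};Z_t|K,Z_{t+1}^n).
\]
It holds on general alphabets, because both sides expand to $\sum_{s<t}I(X_s;Z_t|K,X^{s-1},Z_{t+1}^n)$. Together with (F2), it gives
\begin{equation}
nJ(X;V)\le n\delta+\sum_tI(X^{t-1};Z_t|K,Z_{t+1}^n).\label{sumid}
\end{equation}
Also, $nI(U;Z|V)=\sum_tI(G;Z_t|K,X^{t-1},Z_{t+1}^n)$. Adding the two,
\begin{align}
n\bigl[J(X;V)+I(U;Z|V)\bigr]
&\le n\delta+\sum_tI(G,X^{t-1};Z_t|K,Z_{t+1}^n)\nonumber\\
&\le n\delta+I(G,X^n;Z^n|K)\nonumber\\
&\le n\delta+I(G,X^n;K_b|K)+H(M_2)+I(G,X^n;Z^n|K,K_b,M_2)\nonumber\\
&\le n(R_2+3\delta).\label{r2}
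\end{align}
The last step uses (F1) twice. Under $P$, the key $K_b$ is independent of $(G,X^n)$, and $Z^n$ is generated from $(K,K_b,M_2)$.

\subsection{Passage to the Limit}

For compactness, we replace each auxiliary variable by the posterior distribution that it induces.

Identify each output alphabet with a Borel subset of $[0,1]$, keeping finite alphabets finite. Do the same for $X$, and then replace $x$ by the pair $(x,Q_{B_1|X}(\cdot|x))$. Now $S$ takes values in a compact metric space, on which the channel $Q_{B_1|X}$ is weakly continuous.

For nested $V_1,\dots,V_m$, let $\mu_j$ be the conditional distribution of $S$ given $V_j$, and let $\mu=(\mu_1,\dots,\mu_m)$. Superscripts denote marginals. The quantities bounded above are
\begin{gather*}
J(X;V_j)=\E D(\mu_j^X\|Q_X),\qquad J(S;V_j)=\E D(\mu_j\|Q),\qquad J(B_1;V_j|X)=\E D(\mu_j\|\mu_j^XQ_{B_1|X}),\\
I(V_1;Z|V_2)=\E D(\mu_1^Z\|\mu_2^Z),\qquad I(A_j,V_1;B_j|V_j)=\E D(\mu_1\|\mu_1^{A_j}\times\mu_j^{B_j}).
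\end{gather*}
Relative entropy is jointly lower semicontinuous under weak convergence \cite{Posner}. So each quantity has the form $\E\Phi(\mu)$, with $\Phi$ nonnegative and lower semicontinuous.

\begin{lemma}\label{limit}
Consider a sequence of distributions of $S$ and nested $V_1,\dots,V_m$ in which the distribution of $S$ converges weakly to $Q$. There are a subsequence and one further such distribution, with $S\sim Q$, at which every $\E\Phi(\mu)$ as above is at most its lower limit along the subsequence.
\end{lemma}
\begin{proof}
The vector $\mu$ takes values in a compact metric space. Pass to a subsequence along which it converges in distribution. For continuous $f$ and $g$, nesting gives
\[
\E[\mu_1(f)\,g(\mu_j,\dots,\mu_m)]=\E[\mu_j(f)\,g(\mu_j,\dots,\mu_m)],
\]
and this identity holds in the limit. Also $\E\mu_1=Q$ in the limit.

Draw $\mu$ from the limiting distribution, draw $S$ from $\mu_1$, and put $V_j=(\mu_j,\dots,\mu_m)$. These variables are nested and $S\sim Q$. By the identity, $\mu_j$ is the conditional distribution of $S$ given $V_j$. The portmanteau theorem gives the inequalities.
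\end{proof}

Now take a rate tuple for which the second condition of sharpness fails. For each $\delta=1/i$, there is a code with rates within $\delta$ above the tuple and $\Delta\le1-2^{-n\delta}$. Apply Section V-C or V-D to each code, and then Lemma~\ref{limit}. In the limit the Markov chains hold exactly, every $J$ is a mutual information, and the rate constraints hold without slack. So the tuple lies in the claimed region. This proves Theorems~\ref{th:main} and~\ref{th:long}.

\section{Summary}

We determined the secure synthesis region of a three-node cascade with a global key and local keys, when the key of the second link is either absent or large. In the latter case, the global key buys a reduction of the second communication rate, given by \eqref{saving}. The results hold for arbitrary standard Borel alphabets and every error below one, and the case without a second-link key extends to cascades of any length. The same method settles the problem with an untapped first link. For general targets, we have not resolved a small positive key on the second link, or an untapped second link.

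\section*{Appendix}

\emph{1) Proof of Theorem \ref{th:link1}.}

\emph{Achievability:} Use the code of Section IV-D with $m=2$ and with layer 2 as in \eqref{choice}. That layer uses $K$ at rate $I(S;V)+\eta$. Send $a_1$ on link 1 without encryption, and take
\[
\alpha_1=R_1-I(X;V)+\eta,\qquad \beta_1=R_0+R_a-I(S;V).
\]
The stated inequalities imply \eqref{layers}. The only tapped message is the ciphertext of $a_2$, so the code is perfectly secret.

\emph{Converse:} Use Section V-C with $M_E=M_2$. Only the bound on $J(S;V_1)$ relied on the secrecy of $M_1$. To replace it, let $F=(K,K_a,M_1)$, so that $G_1=(F,M_2)$ and $G_2=(K,M_2)$. By (F3),
\[
J(S^n;G_1)\le n\delta+H(F|M_2).
\]
By (F2), and by (F1) for the chain $X^n-F-M_2$,
\[
J(X^n;G_2)\le n\delta+I(F;M_2|K)+I(X^n;M_2|F)\le2n\delta+I(F;M_2).
\]
The two right sides add to $H(F)+3n\delta$. Hence \eqref{L1}, \eqref{L3} and \eqref{cuts} give
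\[
J(S;V_1)+J(X;V_2)\le R_0+R_a+R_1+5\delta .
\]
Section V-E completes the proof.

\medskip
\emph{2) Proof of Theorem \ref{th:link2}.}

\emph{Achievability:} Use the code of Section IV-E without encryption on link 2. Apply Lemma~\ref{hop} with $\gamma=R_2-I(X;V)+\eta$ and $\gamma'=R_b$, which the two constraints on $R_2$ permit. If link 1 is tapped, nothing else changes. If it is not, omit all pads, keep layer 2 as in \eqref{choice}, and take
\[
\alpha_1=R_1-I(X;V)+\eta,\qquad \beta_1=R_0+R_a-I(Y,Z;V|X).
\]
Then $\beta_1\ge0$ and $\alpha_1>I(X;U|V)$. Also $\alpha_1+\beta_1>I(S;U)-I(S;V)$, so \eqref{layers} holds.

\emph{Converse:} Use the variables in \eqref{aux}. Section V-D never uses the secrecy of $M_2$, and uses that of $M_1$ only to bound $J(S^n;G)$. If link 1 is not tapped, (F3) gives instead
\[
J(S^n;G)\le n\delta+H(G)\le n(R_0+R_a+R_1+\delta).
\]
Thus \eqref{three}, with this change when needed, and \eqref{r2} give all constraints except the one on $R_2+R_b$.

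By \eqref{dom}, $Z^n$ is a function of $(X^n,Y^n)$ under $T$. Therefore (F1) gives
\[
H(Z^n|K,K_b,M_2)=I(Z^n;X^n,Y^n|K,K_b,M_2)\le n\delta .
\]
Adding $nH(Z|V)=\sum_tH(Z_t|K,X^{t-1},Z_{t+1}^n)$ to \eqref{sumid}, we obtain
\[
n\bigl[J(X;V)+H(Z|V)\bigr]\le n\delta+H(Z^n|K)\le n(R_2+R_b+2\delta).
\]
Finally, $H(Z|V)=\E H(\mu_2^Z)$, and entropy is continuous on a finite alphabet. Section V-E therefore applies and completes the proof.

\end{document}
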